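\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jtau}{\langle \tau\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\Bs}{\mathcal B^{\frac12,0}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
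\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Small analytic solutions of MHD boundary layer equations]
{Small analytic solutions of MHD boundary layer equations:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of N.~Liu and P.~Zhang on global small analytic
solutions of the two-dimensional MHD boundary layer equations. It cannot be
proved as stated: we show that its existence assertion fails for explicit,
arbitrarily small data, because the flow does not preserve the zero mean of
the tangential velocity. We give a short proof of all its other assertions,
under the same hypotheses and with better decay, and we prove that global
existence holds once the zero-mean constraint is given a Lagrange multiplier.
The proof uses one analytic energy estimate instead of three, and no equation
for the stream functions or for the good unknowns.
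\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the large time behavior of the MHD boundary layer system
on $\R^2_+=\R\times\R_+$,
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\p_tu_1-\p_y^2u_1+u_1\p_xu_1+u_2\p_yu_1+\p_xp=b_1\p_xb_1+b_2\p_yb_1,\\
\p_tb_1-\ka\p_y^2b_1+u_1\p_xb_1+u_2\p_yb_1=b_1\p_xu_1+b_2\p_yu_1,\\
\p_xu_1+\p_yu_2=\p_xb_1+\p_yb_2=0,\\
(u_1,u_2,\p_yb_1,b_2)|_{y=0}=0,\qquad \lim_{y\to\infty}(u_1,b_1)=(U_1,B_1).
\end{array}\right.
\end{equation}
The unknowns are the velocity $(u_1,u_2)$ and the magnetic field $(b_1,b_2)$.
The constant $\ka$ is positive, and the given outer flow obeys
$\p_tU_1+U_1\p_xU_1+\p_xp=B_1\p_xB_1$ and $\p_tB_1+U_1\p_xB_1=B_1\p_xU_1$.

For the derivation of \eqref{MHD} and its Sobolev theory, see \cite{GP,LXY}.
Without magnetic field it is the Prandtl system, which is locally well-posed
for analytic data \cite{SC,LCS} and has solutions that blow up \cite{EE}. For
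small analytic data, Zhang and Zhang \cite{ZZ} bounded the lifespan from below
and Ignatova and Vicol \cite{IV} proved almost global existence. Xie and Yang
\cite{XY} obtained a lifespan bound for \eqref{MHD}. Global existence was then
asserted by Paicu and Zhang \cite{PZ} for the Prandtl system and by Liu and
Zhang \cite{LZ} for \eqref{MHD}. The later works \cite{LX,TW} keep the good
unknowns and the zero-mean identity of these two papers. Our aim is to decide
what is true in the main theorem of \cite{LZ} and to prove it simply. We refer
throughout to the arXiv versions of \cite{LZ,PZ}.

We begin with the formulation of \cite{LZ}. Let $\bar B_\ka=1$ if $\ka=1$ and
$\bar B_\ka=0$ otherwise. Fix a smooth $\chi$ with $\chi(y)=0$ for $y\le1$ and
$\chi(y)=y$ for $y\ge2$, and put
\begin{gather*}
Z=(U,B)=(U_1,B_1-\bar B_\ka),\qquad w=(u,b)=(u_1,b_1-\bar B_\ka)-\chi'Z,\\
(v,h)=-\int_0^y\p_xw\,dy',\qquad Jw=(b,u).
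\end{gather*}
Given a second pair $\tilde w=(\tilde u,\tilde b)$, with
$(\tilde v,\tilde h)$ defined in the same way, set
\[
Q(w,\tilde w)=-\bigl(u\p_x\tilde u-b\p_x\tilde b+\tilde v\p_yu-\tilde h\p_yb,\ \
\p_y(\tilde vb-\tilde hu)\bigr).
\]
With $\cL=\p_t-\diag(1,\ka)\p_y^2-\bar B_\ka J\p_x$, the system \eqref{MHD}
becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\cL w=F(w):=Q(w+\chi'Z,w)+Q(w,\chi'Z)+m,\\
u|_{y=0}=\p_yb|_{y=0}=0,\qquad \lim_{y\to\infty}w=0,\qquad w|_{t=0}=w_0,
\end{array}\right.
\end{equation}
where $m=(m_U,m_B)$ is supported in $\{y\le2\}$ and is given by
\begin{align*}
m_U&=(1-\chi')(\p_tU-\bar B_\ka\p_xB)+\chi'''U
 +(1-\chi'^2+\chi\chi'')(U\p_xU-B\p_xB),\\
m_B&=(1-\chi')(\p_tB-\bar B_\ka\p_xU)+\ka\chi'''B
 +(1-\chi'^2-\chi\chi'')(U\p_xB-B\p_xU).
\end{align*}
Each of the three terms of $m_B$ has zero integral in $y$. (The factor $\ka$
in $m_B$ is absent from \cite{LZ}; this affects nothing below.) The system
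(1.4) of \cite{LZ} consists of \eqref{sys} and the additional condition
$\lim_{y\to\infty}(v,h)=0$. For solutions that decay in $x$, this condition is
\begin{equation}\label{mean}
\int_0^\infty w(t,x,y)\,dy=0\qquad\text{for all }t,x.
\end{equation}

We treat Theorems 1.1 and 1.2 of \cite{LZ} together. They correspond
respectively to
\begin{equation}\label{cases}
0<\ka<2,\ \ \nu=1,\ \ l=\frac{\ka(2-\ka)}4
\qquad\text{and}\qquad
\ka>\frac12,\ \ \nu=\ka,\ \ l=\frac{2\ka-1}{4\ka^2}.
\end{equation}
We write $\jt=1+t$ and $\Psi(t,y)=y^2/(8\nu\jt)$.

\begin{Def}
Let $\Delta_k$, $k\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks
in $x$. For $f=\sum_k\Delta_kf$, the Besov and Chemin--Lerner \cite{CL} norms
are
\[
\|f\|_{\cB^{s,0}}=\sum_k2^{ks}\|\Delta_kf\|_{L^2(\R^2_+)},\qquad
\|f\|_{\wt L^p(t_0,t_1;\cB^{s,0})}
=\sum_k2^{ks}\|\Delta_kf\|_{L^p(t_0,t_1;L^2(\R^2_+))}.
\]
For functions of $x$ alone we write $\cB^s_{\rm h}$.
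\end{Def}

\begin{Def}\label{defsol}
A \emph{solution on $[0,T]$} satisfies the equations in the variational sense,
with $\p_yb|_{y=0}=0$ as the natural boundary condition, and for some
$\rho_0>0$,
\[
e^\Psi e^{\rho_0|D_x|}w\in C([0,T];\Bs)\cap\wt L^\infty(0,T;\Bs),\qquad
e^\Psi e^{\rho_0|D_x|}\p_yw\in\wt L^2(0,T;\Bs).
\]
It is \emph{global} if this holds for every $T$.
\end{Def}

The statement of \cite{LZ} involves the good unknowns
\[
G=u+\frac y{2\jt}\varphi,\qquad H=b+\frac y{2\ka\jt}\psi,\qquad
\text{where}\quad(\varphi,\psi)=-\int_y^\infty w\,dy',
\]
and the functions $f_\Phi=e^{(\delta-\lambda\theta(t))|D_x|}f$, where
$\theta(0)=0$ and
\begin{equation}\label{theta}
\dot\theta=\jt^{\frac14}\|e^\Psi\p_y(G,H)_\Phi\|_{\Bs}
+\e^{-\frac12}\jt^{\frac54}\|Z_\Phi\|_{\cB^{\frac12}_{\rm h}}.
\end{equation}
Its hypotheses, for given $\delta,\e>0$, are
\begin{gather}
\begin{gathered}
\|\jt^{\frac94}e^{\delta|D_x|}Z\|_{\wt L^\infty(\R_+;\cB^{\frac32}_{\rm h})}
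+\|\jt^{\frac74}e^{\delta|D_x|}(\p_tZ,Z)\|_{\wt L^2(\R_+;\cB^{\frac12}_{\rm h})}
\le\e,\\
\int_0^\infty\jt^{\frac54}\|e^{\delta|D_x|}Z\|_{\cB^{\frac12}_{\rm h}}\,dt\le\e,
\end{gathered}\label{HZ}\\
e^{\frac{y^2}{8\nu}}e^{\delta|D_x|}w_0\in\Bs,\quad
\int_0^\infty w_0\,dy=0,\quad
\|e^{\frac{y^2}{8\nu}}e^{\delta|D_x|}(G_0,H_0)\|_{\Bs}\le\sqrt\e,\label{H0}
\end{gather}
along with conditions on $(\varphi_0,\psi_0)$ and on the traces of $w_0$,
which we shall not need.

For small $\e$, it is asserted in \cite{LZ} that \eqref{sys}--\eqref{mean} has
a unique global solution, that $\theta\le\delta/(2\lambda)$, and that four
estimates hold. The first bounds $e^\Psi w_\Phi$ in $\wt L^\infty(0,t;\Bs)$
and $e^\Psi\p_yw_\Phi$ in $\wt L^2(0,t;\Bs)$. The other three bound
\[
\jtau^{\frac12+l-\mathfrak c\e}e^\Psi w_\Phi,\qquad
\jtau^{1+l-\mathfrak c\e}e^\Psi(G,H)_\Phi,\qquad
\jtau^{1+l-\mathfrak c\e}e^{\gamma\Psi}w_\Phi\quad(0<\gamma<1)
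\]
in $\wt L^\infty(0,t;\Bs)$, and the same expressions with $\p_yw$ and
$\p_y(G,H)$ in $\wt L^2(t/2,t;\Bs)$. Each right-hand side is $C\sqrt\e$ plus a
multiple of a norm of the data.

However, \eqref{sys} is already a complete evolution problem. When $Z=0$,
integration of its first equation in $y$ shows that \eqref{mean} forces a
second boundary condition on $u$, namely
$\p_yu|_{y=0}=-\p_x\int_0^\infty(u^2-b^2)\,dy$. We therefore give the
constraint a Lagrange multiplier $\mu(t,x)$ and consider
\begin{equation}\label{relaxed}
\cL w=F(w)+\Bigl(\mu(t,x)\,q\bigl(y/\sqrt{\nu\jt}\bigr),\,0\Bigr),\qquad
\int_0^\infty w\,dy=0,
\end{equation}
with the initial and boundary conditions of \eqref{sys}. The fixed profile $q$
is defined in Section \ref{s2}; it is $q(z)=e^{-z^2/4}$ when $\nu=1$.

Our first result is the following.

\begin{thm}\label{thm1}
In either case of \eqref{cases}, there are constants $\lambda_0$ and $C$,
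depending only on $\ka$ and $\chi$, with the following property. Let
$\lambda\ge\lambda_0$, let $\e\le\e_0(\lambda,\ka,\delta,\chi)$, and assume
\eqref{HZ} and \eqref{H0}.
\begin{itemize}
\item[(1)] The system \eqref{relaxed} has a global solution $(w,\mu)$, which
is its only solution on any interval $[0,T]$.
\item[(2)] The equation \eqref{theta} has a unique global solution, and
$\theta\le\delta/(8\lambda)$. For $f=w$ and for $f=(G,H)$, and for all $t>0$,
\begin{equation}\label{main}
\begin{split}
\|\jtau^{1+l}e^\Psi f_\Phi\|_{\wt L^\infty(0,t;\Bs)}
&+\|\jtau^{1+l}e^\Psi\p_yf_\Phi\|_{\wt L^2(t/2,t;\Bs)}\\
&+\|\jtau^{\frac78+l}e^\Psi\p_yf_\Phi\|_{\wt L^2(0,t;\Bs)}\le C\sqrt\e.
\end{split}
\end{equation}
\item[(3)] Consequently, \eqref{sys}--\eqref{mean} has a solution on $[0,T]$
if and only if $\mu$ vanishes there. That solution is unique and satisfies
{\rm(2)} on $[0,T]$.
\end{itemize}
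\end{thm}

The bound \eqref{main} contains the four estimates of \cite{LZ}, even with
$\mathfrak c=0$ and $\gamma=1$. So the only assertion of \cite{LZ} that we do
not recover is $\mu=0$. Our second result shows that it is false, and that
deleting \eqref{mean} does not save the statement.

\begin{thm}\label{thm2}
Let $a_0\in C_c^\infty(]0,\infty[)$ satisfy $\int a_0\,dy=0$ and
$\int ya_0\,dy>0$. For $\alpha>0$ take
\[
Z=0,\qquad b_0=0,\qquad u_0=-\alpha\,xe^{-x^2}a_0(y).
\]
\begin{itemize}
\item[(1)] For every $\ka$ and every $T>0$, the system
\eqref{sys}--\eqref{mean} has no solution on $[0,T]$.
\item[(2)] If $\ka\ne1$, then \eqref{sys} has no global solution with $b=0$,
$u$ odd in $x$, and
$\sup_t\|e^\Psi e^{\frac\delta2|D_x|}u(t)\|_{\Bs}<\infty$.
\item[(3)] If $\ka=1$, $C_0>0$ and $\alpha$ is small enough, then \eqref{sys}
has no global solution with
$\sup_t\jt\|e^{\Psi/2}e^{\frac\delta2|D_x|}w(t)\|_{\Bs}\le C_0\alpha$.
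\end{itemize}
\end{thm}

\begin{rmk}
(1) These data meet all the hypotheses of \cite{LZ} when $\alpha=c\sqrt\e$,
with $c$ small and independent of $\e$. For $\ka\ne1$, the system, the data and
the norms are invariant under $b\mapsto-b$ and under $w(x)\mapsto-w(-x)$, so a
unique solution would have $b=0$ and $u$ odd. Thus the theorems of \cite{LZ}
fail for every $\ka$, with or without \eqref{mean}. Part (2) concerns the
Prandtl system, and it also contradicts \cite[Theorem 1.1]{PZ} with zero outer
flow. It is consistent with \cite{IV}. We know of no earlier record of this
obstruction.

(2) The argument of \cite{LZ} consists of a priori estimates for three
systems, those of $(\varphi,\psi)$, $(u,b)$ and $(G,H)$, each with two
weights. We use two observations instead. For functions of zero mean, the
weighted norms of $(G,H)$ and of $w$ are equivalent. On such functions the
heat operator already dissipates at the rate $1+l$, in a suitable Hilbert
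norm. Sections \ref{s2}--\ref{s4} replace all the estimates of \cite{LZ}.
Section \ref{s5} adds the construction and the uniqueness proof, which are not
carried out there.

(3) The device $\theta$ is due to Chemin \cite{Ch}. The Gaussian weights come
from \cite{ZZ,IV}, and the use of a primitive to gain decay comes from
\cite{PZ}. Self-similar variables, and the spectral gap on functions of zero
mean, are classical tools for parabolic equations \cite{EK,GW}. The sequence
$(d_k)$ below is a frequency envelope in the sense of Tao \cite{Tao}. The
proof of Theorem \ref{thm2}(2) combines the restriction to the axis of E and
Engquist \cite{EE} with a moment argument of the kind used for critical Fujita
exponents \cite{Le}.
\end{rmk}

We close with some notation. The constants in $\lesssim$ and $\approx$ depend
only on $\ka$ and $\chi$, except in Section \ref{s6}. We denote by $\wh f$ the
Fourier transform in $x$ and by $*$ the convolution in $\xi$. Let
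$\cC_k=\{2^k\le|\xi|<2^{k+1}\}$. For a function $W(t,\xi)$, with $t$ in the
interval $[t_0,t_1]$ under consideration, we put
\[
\|W\|_\cB=\sum_k2^{\frac k2}\|W\|_{L^2(\cC_k)},\quad
\|W\|_{p,k}=2^{\frac k2}\|W\|_{L^p(t_0,t_1;L^2(\cC_k))},\quad
\|W\|_p=\sum_k\|W\|_{p,k}.
\]
If $W=\|\wh f\|_{L^2_y}$, then $\|W\|_\cB\approx\|f\|_{\Bs}$ and
$\|W\|_p\approx\|f\|_{\wt L^p(t_0,t_1;\Bs)}$ by Plancherel's theorem.

\section{Outline of the proof of Theorem \ref{thm1}}\label{s2}

In this section we state the ingredients of the proof and deduce the global a
priori estimate from them.

Let $\cH^0=L^2(\R_+,e^{z^2/4}dz)$, with inner product $(\cdot|\cdot)$ and norm
$|\cdot|_0$. Let $\cH^1=\{f:f,f'\in\cH^0\}$, and put $|f|_1=|f'|_0$ and
$|f|_{-1}=\sup\{|(f|\phi)|:\phi\in\cH^1,\ |\phi|_1\le1\}$. To $f(t,x,y)$ we
associate
\[
f^\sharp(t,\xi,z)=(\nu\jt)^{\frac14}\wh f\bigl(t,\xi,\sqrt{\nu\jt}\,z\bigr),
\]
so that
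\begin{equation}\label{iso}
|f^\sharp|_0=\|e^\Psi\wh f\|_{L^2_y},\qquad
|f^\sharp|_1=\sqrt{\nu\jt}\,\|e^\Psi\p_y\wh f\|_{L^2_y}.
\end{equation}
This change of variables turns $\p_t-\nu r\p_y^2$ into $\p_t+\jt^{-1}L_r$,
where $L_r=-r\p_z^2-\frac z2\p_z-\frac14$. If $f'(0)\phi(0)=0$, then
$(L_rf|\phi)$ equals
\[
\fa_r(f,\phi)=r(f'|\phi')+\tfrac{r-1}2(f'|z\phi)-\tfrac14(f|\phi).
\]
The values of $r$ for $u$ and $b$ are $r_1=1/\nu$ and $r_2=\ka/\nu$. In both
cases of \eqref{cases},
\[
0<r_i<2\qquad\text{and}\qquad 0<l\le\tfrac14r_i(2-r_i)\le\tfrac14.
\]
Finally, let $If(z)=\int_z^\infty f\,dz'$ and $\Gamma_rf=f-\frac z{2r}If$.
Then $G^\sharp=\Gamma_{r_1}u^\sharp$ and $H^\sharp=\Gamma_{r_2}b^\sharp$.

The next two statements concern functions of $z$ alone. They are proved in
Section \ref{s3}.

\begin{lem}\label{lemG}
{\rm(1)} On $\cH^1$ we have $|f|_0+|zf|_0+\|f\|_{L^\infty}\lesssim|f|_1$. The
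operator $I$ and its adjoint $I^*$ in $\cH^0$ are bounded from $\cH^0$ to
$\cH^1$, and $(I^*f)(0)=0$.

{\rm(2)} Let $r\in\{r_1,r_2\}$ and $j\in\{0,1\}$. If $f\in\cH^j$ and
$\int_0^\infty f\,dz=0$, then $|\Gamma_rf|_j\approx|f|_j$.
\end{lem}

\begin{prop}\label{propM}
Let $r\in\{r_1,r_2\}$. There is $K\ge0$, with $K=0$ if $r=1$, such that the
operator $M_r=1+KI^*I+K^2(I^*)^2I^2$ satisfies
\begin{equation}\label{gap}
\re\fa_r(f,M_rf)\ge(1+l)(f|M_rf)\qquad\text{and}\qquad
\re\fa_r(f,M_rf)\gtrsim|f|_1^2
\end{equation}
for all $f\in\cH^1$ with $\int_0^\infty f\,dz=0$.
\end{prop}

We can now give the variational form of \eqref{relaxed}. Let
$M=\diag(M_{r_1},M_{r_2})$ and $\fa=\fa_{r_1}\oplus\fa_{r_2}$, and put
\[
\cT=\{\phi\in(\cH^1)^2:\phi_1(0)=0\},\qquad
\cV=\Bigl\{\phi\in\cT:\int_0^\infty\phi\,dz=0\Bigr\}.
\]
We write $\cL w\equiv F$ if, for almost every $\xi$, we have
$w^\sharp(\cdot,\xi)\in L^2(t_0,t_1;\cV)$ and
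\begin{equation}\label{var}
\frac d{dt}(w^\sharp|\phi)+\frac1\jt\fa(w^\sharp,\phi)
-i\bar B_\ka\xi(Jw^\sharp|\phi)=(F^\sharp|\phi)
\qquad\text{for all }\phi\in M\cV.
\end{equation}
The variational form of $\cL w=F$ is the same identity for all $\phi\in\cT$.

The operator $M$ is self-adjoint and $M\ge1$. By Lemma \ref{lemG}, $M-1$ maps
$(\cH^0)^2$ boundedly into $\cT$. Hence $M$ and $M^{-1}=1-(M-1)M^{-1}$ are
bounded on $\cT$. Since $\int_0^\infty f\,dz=(f|e^{-z^2/4})$, it follows that
\[
M\cV=\{\phi\in\cT:(\phi_1|q_1)=(\phi_2|q_2)=0\},\qquad
q_i=M_{r_i}^{-1}e^{-z^2/4}.
\]
So $\cL w\equiv F$ means that $w$ has zero mean and
$\cL w=F+(\mu_1q_1,\mu_2q_2)$ for some distributions $\mu_i(t,x)$.

When $F=F(w)$, the second component of $F$ has zero mean, by the form of $Q$
and $m_B$ and by \eqref{mean}. Also $\fa_r(f,e^{-z^2/4})=\frac14\int f\,dz$.
Every term of \eqref{var} therefore vanishes for $\phi=(0,e^{-z^2/4})$. As
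$(q_2|e^{-z^2/4})>0$, this gives $\mu_2=0$. \emph{With $q=q_1$, the system
\eqref{relaxed} is thus equivalent to $\cL w\equiv F(w)$.}

Given a radius $\rho=\rho(t)$, we define the scalar functions
\[
[f]_j(t,\xi)=e^{\rho(t)|\xi|}|f^\sharp(t,\xi)|_j\quad(j=-1,0,1),\qquad
\sZ(t,\xi)=e^{\delta|\xi|}|\wh Z(t,\xi)|.
\]
The following lemma, also proved in Section \ref{s3}, bounds all the terms of
$F$.

\begin{lem}\label{lemF}
Assume \eqref{HZ} with $\e\le1$, and let $0\le\rho\le\delta$. Then
\begin{gather}
[Q(a+\chi'Z,w)]_0\le A_a*(|\xi|[w]_0),\quad
A_a:=C\bigl(\jt^{-\frac14}[a]_1+\jt^{\frac14}e^{\rho|\xi|}|\wh Z|\bigr),
\label{F1}\\
[Q(w,\chi'Z)]_{-1}\le\jt^{-\frac54}N_0*[w]_1,\qquad
[m]_{-1}\le\jt^{-\frac{15}8}R_0,\label{F2}
\end{gather}
where $N_0$ and $R_0$ depend only on $Z$, and
$\|N_0\|_\infty+\|R_0\|_2\lesssim\e$ on $\R_+$.
\end{lem}

Fix $s\ge0$. Let $\eta(t)=1$ on $[s/2,s]$ and $\eta(t)=\jt^{-1/4}$ elsewhere.
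No constant will depend on $s$. Our only energy is
\[
E^\rho(w)=\sum_kE_k^\rho(w),\qquad
E^\rho_k(w)=\|\jt^{1+l}[w]_0\|_{\infty,k}
+\|\eta^{\frac12}\jt^{\frac12+l}[w]_1\|_{2,k}.
\]
In Section \ref{s4} we prove the following linear estimate.

\begin{prop}\label{propE}
There is $c_0>0$ with the following property. Let $\rho$ be absolutely
continuous on $[t_0,t_1]$. Let $\cL w\equiv F_1+F_2$, with
$E^{\rho+\sigma}(w)<\infty$ for some $\sigma>0$. Suppose that
\[
[F_1]_0\le A*(|\xi|[w]_0),\qquad
[F_2]_{-1}\le\jt^{-\frac54}N*[w]_1+\jt^{-\frac{15}8}R,
\]
where $A,N,R\ge0$, $\|A(t)\|_\cB\le-c_0\dot\rho(t)$, $\|N\|_\infty\le c_0$ and
$\|R\|_2<\infty$. Then
\[
E^\rho(w)\lesssim\langle t_0\rangle^{1+l}\|[w]_0(t_0)\|_\cB+\|R\|_2.
\]
Moreover $E^\rho_k(w)\le d_k$, for a summable sequence $(d_k)$ that depends
only on $t_0$, $N$, $R$ and a pointwise majorant of $[w]_0(t_0)$ with finite
$\cB$ norm.
\end{prop}

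Let $\Pi_n$ be the Fourier multiplier with symbol $\mathbf 1_{|\xi|\le n}$,
and let $\Pi_\infty=1$.

\begin{col}\label{cor}
Under the hypotheses of Theorem \ref{thm1}, let $n\le\infty$ and let
$\cL w\equiv\Pi_nF(w)$ on $[0,t_1]$, with $w(0)=\Pi_nw_0$. Let $\theta$ solve
\eqref{theta}. Assume that $\rho=\delta-\lambda\theta\ge0$ and that
$E^{\rho+\sigma}(w)<\infty$ for some $\sigma>0$. Then
\[
E^\rho(w)\lesssim\sqrt\e,\qquad\lambda\theta\le\delta/8,\qquad
E_k^\rho(w)\le d_k,
\]
where $(d_k)\in\ell^1$ is independent of $n$.
\end{col}

\begin{proof}
By \eqref{iso} and Lemma \ref{lemG}(2), the hypothesis \eqref{H0} gives
$\|[w]_0(0)\|_\cB\lesssim\sqrt\e$, and \eqref{theta} gives
$\|A_w\|_\cB\le C_1\dot\theta$. Take $\lambda_0=C_1/c_0$. By Lemma \ref{lemF},
Proposition \ref{propE} applies with $(A,N,R)=(A_w,N_0,R_0)$ when $\e$ is
small. It yields the first and third bounds. Since
$\eta^{1/2}\jt^{1/2+l}\ge\jt^{3/8}$, the Cauchy--Schwarz inequality and
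\eqref{HZ} give
\[
\theta(t_1)\lesssim\int_0^{t_1}\jt^{-\frac14}\|[w]_1\|_\cB\,dt+\sqrt\e
\le\|\jt^{-\frac58}\|_{L^2(\R_+)}E^\rho(w)+\sqrt\e\lesssim\sqrt\e.
\]
This is at most $\delta/(8\lambda)$ for small $\e$.
\end{proof}

By \eqref{iso}, the bound $E^\rho(w)\lesssim\sqrt\e$ with $s=t_1=t$ is
\eqref{main} for $f=w$. Lemma \ref{lemG}(2) then gives \eqref{main} for
$f=(G,H)$.

\section{Preliminaries and proofs of the lemmas}\label{s3}

In this section $\|\cdot\|$ is the norm of $L^2(\R_+)$. For real $\sigma$,
integration by parts gives
\begin{equation}\label{id}
\|g'+\sigma zg\|^2=\|g'\|^2+\sigma^2\|zg\|^2-\sigma\|g\|^2.
\end{equation}
For $\sigma>0$, the harmonic oscillator $-\p_z^2+\sigma^2z^2$ on $\R$ has the
eigenvalues $(2j+1)\sigma$, $j\ge0$. Its eigenfunctions are the Hermite
functions, which have the parity of $j$ and start with $e^{-\sigma z^2/2}$. By
even or odd reflection,
\begin{equation}\label{osc}
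\|g'\|^2+\sigma^2\|zg\|^2\ge
\begin{cases}
\sigma\|g\|^2&\text{always},\\
3\sigma\|g\|^2&\text{if }g(0)=0,\\
5\sigma\|g\|^2&\text{if }\int_0^\infty ge^{-\sigma z^2/2}dz=0.
\end{cases}
\end{equation}
We apply these facts to $g=e^{z^2/8}f$. Note that $C_c^\infty([0,\infty[)$ is
dense in $\cH^0$ and in $\cH^1$.

\begin{proof}[Proof of Lemma \ref{lemG}]
Taking $\sigma=-\frac14$ in \eqref{id}, we get
\begin{equation}\label{H1}
|f|_1^2=\|g'\|^2+\tfrac1{16}\|zg\|^2+\tfrac14\|g\|^2.
\end{equation}
Together with $\|f\|_{L^\infty}\le\|f'\|_{L^1}$, this proves the first
inequality. It also proves the boundedness of $I$, because $|If|_1=|f|_0$.

Let $P_r=\p_z+\frac z{2r}$. Then $|P_rf|_0=\|g'+\sigma zg\|$ with
$\sigma=\frac1{2r}-\frac14>0$. By \eqref{id}, \eqref{H1} and the second line
of \eqref{osc},
\begin{equation}\label{P}
|f|_1\approx|P_rf|_0+|f|_0,\qquad\text{and}\qquad
|f|_1\approx|P_rf|_0\quad\text{if }f(0)=0.
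\end{equation}
The function $I^*f=e^{-z^2/4}\int_0^ze^{z'^2/4}f\,dz'$ vanishes at $0$ and
satisfies $P_1I^*f=f$. It lies in $\cH^1$ if $f$ has compact support. So
\eqref{P} and density complete the proof of (1).

If $f$ has zero mean, then $If(0)=0$. Since $\Gamma_rf=-P_rIf$, we get from
\eqref{P} that $|\Gamma_rf|_0\approx|If|_1=|f|_0$. Next,
$(\Gamma_rf)'=P_rf-\frac1{2r}If$. Hence $|\Gamma_rf|_1\lesssim|f|_1$, and
\[
|f|_1\lesssim|\Gamma_rf|_1+|f|_0\lesssim|\Gamma_rf|_1+|\Gamma_rf|_0
\lesssim|\Gamma_rf|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propM}]
We have $\re(f'|zf)=-\frac12\|g\|^2-\frac14\|zg\|^2$. With \eqref{H1} and
\eqref{osc}, this gives, for all $f\in\cH^1$,
\begin{equation}\label{form}
\re\fa_r(f,f)=r\|g'\|^2+\tfrac{2-r}{16}\|zg\|^2\approx|f|_1^2.
\end{equation}
If $r=1$ and $f$ has zero mean, the third line of \eqref{osc} with
$\sigma=\frac14$ bounds this from below by $\frac54|f|_0^2$. This proves
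\eqref{gap} with $K=0$.

Let $r\ne1$. The first line of \eqref{osc} gives
$\re\fa_r(f,f)\ge\frac14\sqrt{r(2-r)}\,|f|_0^2$, and this constant is strictly
larger than $l$. Combining this with \eqref{form}, we find $c>0$ such that
\begin{equation}\label{weak}
\re\fa_r(f,f)\ge l|f|_0^2+c|f|_1^2\qquad\text{for all }f\in\cH^1.
\end{equation}
Both sides of \eqref{gap} are continuous on $\cH^1$. By density we may assume
that $f\in C_c^\infty([0,\infty[)$, $f'(0)=0$ and $If(0)=0$. Then each of the
functions $f_j=I^jf$, $j=0,1,2$, satisfies $f_j(0)f_j'(0)=0$. A direct
computation gives $IL_r=(L_r+\frac12)I$. Therefore, by \eqref{weak},
\begin{align*}
\re\fa_r(f,M_rf)&=\sum_{j=0}^2K^j\re(I^jL_rf|f_j)
=\sum_{j=0}^2K^j\Bigl(\re\fa_r(f_j,f_j)+\frac j2|f_j|_0^2\Bigr)\\
&\ge c|f|_1^2+cK|f_0|_0^2+cK^2|f_1|_0^2+(1+l)K^2|f_2|_0^2.
\end{align*}
Since $(f|M_rf)=\sum_jK^j|f_j|_0^2$, the choice $K=2/c$ gives \eqref{gap}.
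\end{proof}

The tangential variable requires only the next lemma. Put
$\gamma_k=2^{-|k|/2}$.

\begin{lem}\label{lemC}
For nonnegative functions $A,N,V$, one has
\begin{gather}
\|A*V\|_{L^2(\cC_k)}\lesssim\|A\|_\cB\sum_j\gamma_{k-j}\|V\|_{L^2(\cC_j)},
\label{C1}\\
\|N*V\|_{2,k}\lesssim\sum_j\gamma_{k-j}
\bigl(\|N\|_\infty\|V\|_{2,j}+\|V\|_2\|N\|_{\infty,j}\bigr).\label{C2}
\end{gather}
In particular, $\|N*V\|_2\lesssim\|N\|_\infty\|V\|_2$.
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|A\|_{L^1}\lesssim\|A\|_\cB$. Consider
the convolution with $A$ as an operator from $L^2(\cC_j)$ to $L^2(\cC_k)$. Its
norm is at most $\|A\|_{L^1}$, which suffices if $|j-k|\le1$. If $|j-k|\ge2$,
the square of its Hilbert--Schmidt norm is at most
\[
2^{\min(j,k)+1}\int_{|\xi|\ge2^{\max(j,k)-1}}A^2\,d\xi
\lesssim2^{-|j-k|}\|A\|_\cB^2.
\]
This proves \eqref{C1}. If $\xi\in\cC_k$, then $|\xi'|\ge2^{k-1}$ or
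$|\xi-\xi'|\ge2^{k-1}$. So Young's inequality gives
\[
\|N*V\|_{L^2(\cC_k)}\le\sum_{j\ge k-1}
\bigl(\|N\|_{L^1}\|V\|_{L^2(\cC_j)}+\|V\|_{L^1}\|N\|_{L^2(\cC_j)}\bigr).
\]
We multiply by $2^{k/2}$ and take the $L^2$ norm in time to obtain \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemF}]
Since $e^{\rho|\xi|}\le e^{\rho|\xi-\xi'|}e^{\rho|\xi'|}$, the exponential
weight passes to the two factors of every convolution.

Each term of $Q(a,w)$ has the form $a\,\p_xw$ or $\p_ya\int_0^y\p_xw\,dy'$. If
$a$ vanishes at $y=0$ or at infinity, then
$\|\wh a\|_{L^\infty_y}\le\|\p_y\wh a\|_{L^1_y}$. Also
$\|f\|_{L^1_y}\lesssim\jt^{1/4}\|e^\Psi f\|_{L^2_y}$. Hence
\[
\|e^\Psi\wh{Q(a,w)}\|_{L^2_y}\lesssim
\jt^{\frac14}\|e^\Psi\p_y\wh a\|_{L^2_y}*\bigl(|\xi|\|e^\Psi\wh w\|_{L^2_y}\bigr).
\]
We apply this to $a$ and to $\chi'Z$. By \eqref{iso} and
$\|e^\Psi\chi''\|_{L^2_y}\lesssim1$, we get \eqref{F1}.

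Since $|\chi'|\lesssim1$ and $|\chi|\lesssim y$, we have the pointwise bound
\[
|Q(w,\chi'Z)^\sharp|\lesssim(|\xi||\wh Z|)*(|w^\sharp|+z|\p_zw^\sharp|).
\]
We pair with $\phi\in\cH^1$ and use $|\phi|_0+|z\phi|_0\lesssim|\phi|_1$. This
gives the first part of \eqref{F2} with $N_0=C\jt^{5/4}|\xi|\sZ$, and
$\|N_0\|_\infty\lesssim\e$ by \eqref{HZ}.

Finally, $m^\sharp$ is supported in $z\lesssim\jt^{-1/2}$, and
$e^{\rho|\xi|}|m^\sharp|\lesssim\jt^{1/4}S$ with
\[
S=e^{\delta|\xi|}|\p_t\wh Z|+\sZ+|\xi|\sZ+\sZ*(|\xi|\sZ).
\]
As $\|\phi\|_{L^\infty}\lesssim|\phi|_1$, we get
$[m]_{-1}\lesssim\jt^{-1/4}S$, and we take $R_0=C\jt^{13/8}S$. Then
$\|R_0\|_2\lesssim\e$ by \eqref{HZ} and Lemma \ref{lemC}. For the term
$|\xi|\sZ$ we use that $\jt^{\frac{13}8-\frac94}\in L^2(\R_+)$.
\end{proof}

\section{The analytic energy estimate}\label{s4}

We use J.-L.~Lions' theorem \cite[Theorem 10.9]{Br}, in the following form.
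Let $\cV$ be a Hilbert space, densely and continuously embedded in a Hilbert
space $\mathcal K$. Let a form on $\cV$ be measurable in $t$, and uniformly
bounded and coercive. For data in $\mathcal K$ and a source in
$L^2(t_0,t_1;\cV')$, the associated evolution problem has a unique solution in
$L^2(t_0,t_1;\cV)\cap H^1(t_0,t_1;\cV')$. Such functions are continuous with
values in $\mathcal K$, and they obey the energy identity. For each $\xi$,
this applies to \eqref{var} by Proposition \ref{propM}. Here $\mathcal K$ is
the space of pairs in $\cH^0$ of zero mean, with the norm
$|f|_M=(f|Mf)^{1/2}\approx|f|_0$.

\begin{proof}[Proof of Proposition \ref{propE}]
We take $\phi=Mw^\sharp$ in \eqref{var} and keep the real part. The term with
$\bar B_\ka$ drops out, since $\bar B_\ka\ne0$ implies $M=1$, and
$(Jw^\sharp|w^\sharp)$ is real. We use the two bounds of \eqref{gap} in the
proportions $1-\eta$ and $\eta$:
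\[
\frac12\p_t|w^\sharp|_M^2+\frac{(1+l)(1-\eta)}\jt|w^\sharp|_M^2
+\frac{c\eta}\jt|w^\sharp|_1^2
\lesssim|F_1^\sharp|_0|w^\sharp|_0+|F_2^\sharp|_{-1}|w^\sharp|_1.
\]
Put
\[
\omega(t)=\exp\int_0^t\frac{(1+l)(1-\eta)}\jtau\,d\tau,\qquad
W=\omega e^{\rho|\xi|}|w^\sharp|_M,\qquad
D=\omega\Bigl(\frac\eta\jt\Bigr)^{\frac12}[w]_1.
\]
Since $\int_0^\infty\eta\jt^{-1}dt\le4+\log2$, we have
$\omega\approx\jt^{1+l}$. The inequality becomes
\begin{equation}\label{energy}
\frac12\p_tW^2+|\dot\rho\xi|W^2+cD^2
\lesssim\omega[F_1]_0W+\omega(\jt/\eta)^{\frac12}[F_2]_{-1}D.
\end{equation}
Both $\omega$ and $\jt/\eta$ are at most $\jt^{5/4}$. So the right-hand side
is bounded by a multiple of $(A*|\xi|W)W+(N*D+R)D$, and Young's inequality
gives
\[
\p_tW^2+|\dot\rho\xi|W^2+cD^2\lesssim
\frac{(A*|\xi|W)^2}{|\dot\rho\xi|}+(N*D+R)^2.
\]
Where $\dot\rho=0$ we have $A=0$, and the quotient is read as $0$.

We integrate over $[t_0,t]\times\cC_k$ and set
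\[
X_k=\|W\|_{\infty,k}+\|D\|_{2,k}+\||\dot\rho\xi|^{\frac12}W\|_{2,k},\qquad
Y_k=2^{\frac k2}\|W(t_0)\|_{L^2(\cC_k)}+\|R\|_{2,k}.
\]
By \eqref{C1} and $\|A\|_\cB\le c_0|\dot\rho|$,
\[
\bigl\||\dot\rho\xi|^{-\frac12}(A*|\xi|W)\bigr\|_{2,k}
\lesssim c_0\sum_j\gamma_{k-j}\||\dot\rho\xi|^{\frac12}W\|_{2,j}.
\]
We bound $N*D$ by \eqref{C2}. Let $\star$ be the convolution of sequences and
let $\bar N_k=\|N\|_{\infty,k}$. We obtain
\begin{equation}\label{seq}
X\le C\bigl(Y+c_0\,\gamma\star X+\|X\|_{\ell^1}\,\gamma\star\bar N\bigr).
\end{equation}
The sequence $X$ is summable, because $E^{\rho+\sigma}(w)<\infty$ and
$\dot\rho\in L^1$. Choose $c_0$ with $Cc_0\|\gamma\|_{\ell^1}\le\frac14$.
Summing \eqref{seq} then gives $\|X\|_{\ell^1}\le2C\|Y\|_{\ell^1}$. Iterating
it gives
\[
X\le\sum_{j\ge0}(Cc_0\,\gamma\star)^j
\bigl(CY+2C^2\|Y\|_{\ell^1}\,\gamma\star\bar N\bigr)\in\ell^1.
\]
Since $E^\rho_k(w)\lesssim X_k$, both assertions follow.
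\end{proof}

\section{Existence and uniqueness}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1. Approximate solutions.} For finite $n$ we solve
$\cL w_n\equiv\Pi_nF(w_n)$ with $w_n(0)=\Pi_nw_0$. By Lions' theorem and
\eqref{energy} with $\rho=0$, the linear problem $\cL w\equiv F_1+F_2$ has a
solution, continuous in time, with
\[
E^0(w)\lesssim\langle t_0\rangle^{1+l}\|[w]_0(t_0)\|_\cB+\|\omega[F_1]_0\|_1
+\|\omega(\jt/\eta)^{\frac12}[F_2]_{-1}\|_2.
\]
Let $t_1-t_0\le1$, and let $a$ and $\tilde w$ have spectrum in $|\xi|\le n$.
By Lemmas \ref{lemF} and \ref{lemC}, the term
$F_1=\Pi_nQ(a+\chi'Z,\tilde w)$ contributes at most
$C_{n,t_0}(t_1-t_0)^{1/2}(1+E^0(a))E^0(\tilde w)$ to the right-hand side. The
term $F_2=\Pi_nQ(\tilde w,\chi'Z)$ contributes at most $C\e E^0(\tilde w)$.
The contraction principle gives a local solution $w_n$, which continues as
long as $E^0(w_n)$ stays bounded.

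For $w_n$, the right-hand side of \eqref{theta} is continuous and
nonincreasing in $\theta\ge0$, and locally integrable in $t$ at $\theta=0$. So
\eqref{theta} has a solution $\theta_n$ on the lifespan of $w_n$. By Corollary
\ref{cor} and the continuity of $\theta_n$, the solution $w_n$ is global, and
with $\rho_n=\delta-\lambda\theta_n$,
\begin{equation}\label{unif}
\rho_n\ge\tfrac78\delta,\qquad E^{\rho_n}(w_n)\lesssim\sqrt\e,\qquad
E_k^{\rho_n}(w_n)\le d_k.
\end{equation}

\emph{Step 2. Convergence.} By bilinearity,
\begin{equation}\label{diff}
F(a)-F(\tilde w)=Q(a+\chi'Z,a-\tilde w)+Q(a-\tilde w,\tilde w+\chi'Z).
\end{equation}
For $n'>n$, we apply Proposition \ref{propE} to $w_{n'}-w_n$ on $[0,t_1]$,
with the radius $\rho=\frac\delta4-\lambda\theta_{n'}\ge\frac\delta8$. By
\eqref{diff} and Lemma \ref{lemF}, where \eqref{F1} is also used with $Z=0$,
we may take
\[
A=A_{w_{n'}},\qquad N=N_0+C\jt|\xi|[w_n]_0,\qquad
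R=\jt^{\frac{15}8}\mathbf 1_{|\xi|>n}[F(w_n)]_{-1}.
\]
Since $\rho\le\rho_{n'}$, we have
$\|A\|_\cB\le C_1\dot\theta_{n'}\le-c_0\dot\rho$. Since
$\rho_n-\rho\ge\delta/2$, the bound \eqref{unif} gives
$\|N\|_\infty\lesssim\e+\sqrt\e/\delta$, so that $\|N\|_\infty\le c_0$ for
small $\e$. By Lemmas \ref{lemF} and \ref{lemC}, the norm
$\|[F(w_n)]_{-1}\|_2$, taken at the radius $\delta/2$, is bounded uniformly in
$n$. Thus $\|R\|_2=O(e^{-\delta n/4})$, and the same is true of the initial
difference.

Hence $(w_n)$ is a Cauchy sequence for $E^{\delta/8}$ on every bounded
interval. Let $w$ be its limit. By the same lemmas, $\Pi_nF(w_n)\to F(w)$ for
the norm $\|[\,\cdot\,]_{-1}\|_2$ at the radius $0$. So $\cL w\equiv F(w)$ and
$w(0)=w_0$.

\emph{Step 3. The function $\theta$.} By \eqref{unif} and \eqref{HZ}, the
functions $\dot\theta_n$ are bounded in $L^2(0,t_1)$. A subsequence of
$(\theta_n)$ therefore converges locally uniformly to some
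$\theta\le\delta/(8\lambda)$. Put $\rho=\delta-\lambda\theta$. By Step 2, each
dyadic block of $e^{\rho_n|D_x|}w_n$ converges to the corresponding block of
$e^{\rho|D_x|}w$. By the last bound in \eqref{unif} and dominated convergence
in $k$, the convergence holds for the norm $E^0$ on bounded intervals. With
Lemma \ref{lemG}(2), we can thus pass to the limit in the integrated form of
\eqref{theta}. We also get $E^\rho(w)\lesssim\sqrt\e$ for every $s$, which
gives \eqref{main} as at the end of Section \ref{s2}. The solution of
\eqref{theta} is unique because its right-hand side is nonincreasing in
$\theta$.

\emph{Step 4. Uniqueness.} Let $a$ be another solution of \eqref{relaxed} on
$[0,T]$, with a radius $\rho_0\le\delta/2$ in Definition \ref{defsol}. Let
$t_0$ be the largest time such that $a=w$ on $[0,t_0]$, and suppose that
$t_0<T$. Let $A$ be the function $A_a$ at the radius $\rho_0$. Then
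\[
\rho(t)=\frac{\rho_0}2-\frac1{c_0}\int_{t_0}^t\|A\|_\cB\,d\tau
\]
is positive on some interval $[t_0,t_1]$ with $t_1>t_0$. By \eqref{diff},
Proposition \ref{propE} applies to $a-w$, with $N=N_0+C\jt|\xi|[w]_0$ and
$R=0$. It gives $a=w$ on $[t_0,t_1]$, a contradiction. The equation determines
$\mu$ from $w$. This proves (1) and (2), and (3) follows at once.
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{s6}

This section is independent of Sections \ref{s2}--\ref{s5}. When $Z=0$, the
equations in \eqref{sys} read
\begin{equation}\label{cons}
\begin{split}
\p_tu-\p_y^2u-\bar B_\ka\p_xb&=-\p_x(u^2-b^2)-\p_y(uv-bh),\\
\p_tb-\ka\p_y^2b-\bar B_\ka\p_xu&=-\p_y(vb-hu).
\end{split}
\end{equation}
A solution is smooth in $x$, and $t\mapsto e^\Psi\p_x^jw(t,x,\cdot)$ is
continuous with values in $L^2(\R_+)$ for all $x$ and $j$. Thanks to the
Gaussian weight, we may test \eqref{cons} at fixed $x$ with Lipschitz
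functions of $y$. For the first equation they must vanish at $y=0$.

\begin{proof}[Proof of {\rm(1)}]
Suppose that $w$ solves \eqref{sys}--\eqref{mean} on $[0,T]$. Fix $x$ and put
$p_n(t)=\int_0^\infty ue^{-ny}dy$. We test the first equation with
$1-e^{-ny}$. Using \eqref{mean} and $u|_{y=0}=0$, we find $p_n'=n^2p_n-f_n$,
where
\[
f_n=\int_0^\infty\p_x(\bar B_\ka b-u^2+b^2)(1-e^{-ny})\,dy
+\int_0^\infty(uv-bh)\,ne^{-ny}dy.
\]
Hence
\begin{equation}\label{lap}
n^2p_n(0)=n^2e^{-n^2T}p_n(T)+\int_0^Tn^2e^{-n^2t}f_n(t)\,dt.
\end{equation}
As $t$ ranges over $[0,T]$, the function $\p_x(\bar B_\ka b-u^2+b^2)$ stays in
a compact subset of $L^1_y$, and $|w|$ stays in a compact subset of $L^2_y$.
Moreover $|(v,h)|\le y^{1/2}\|\p_xw\|_{L^2_y}$, and $ny^{1/2}e^{-ny}$ tends to
$0$ weakly in $L^2_y$. So $f_n$ converges uniformly on $[0,T]$ to the
continuous function $f=-\p_x\int_0^\infty(u^2-b^2)\,dy$, and the right-hand
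side of \eqref{lap} tends to $f(0)$. The left-hand side tends to $0$, since
$u_0$ vanishes near $y=0$. But
$f(0)=-\alpha^2\|a_0\|_{L^2}^2\,\p_x(x^2e^{-2x^2})$ is not zero at $x=1$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Suppose that such a solution exists. Testing with $y$ gives
\[
\p_t\int_0^\infty yu\,dy=-\p_x\int_0^\infty yu^2\,dy+\int_0^\infty uv\,dy.
\]
Put $a(t,y)=-\p_xu(t,0,y)$ and $\cM(t)=\int_0^\infty ya\,dy$. On $x=0$ we have
$u=0$ and $v=\int_0^ya\,dy'$. Applying $-\p_x$ at $x=0$, we obtain
\begin{equation}\label{moment}
\cM'=2\int_0^\infty ya^2\,dy+\frac12\Bigl(\int_0^\infty a\,dy\Bigr)^2.
\end{equation}
In particular $\cM\ge\cM(0)=\alpha\int ya_0\,dy>0$.

By assumption, $\|e^\Psi a(t)\|_{L^2_y}$ is bounded. Let
$y_*^2=16\nu\jt\log\jt$. Then
\[
\int_{y_*}^\infty y|a|\,dy\lesssim
e^{-\Psi(t,y_*)/2}\|ye^{-\Psi/2}\|_{L^2_y}\lesssim\jt^{-\frac14}.
\]
This is at most $\cM/2$ for all $t$ larger than some $t_1\ge1$. For such $t$,
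the Cauchy--Schwarz inequality and \eqref{moment} give
\[
\frac{\cM^2}4\le\Bigl(\int_0^{y_*}y|a|\,dy\Bigr)^2
\le\frac{y_*^2}2\int_0^\infty ya^2\,dy\le\frac{y_*^2}4\cM'.
\]
Therefore
\[
\frac1{\cM(t_1)}\ge\int_{t_1}^\infty\frac{dt}{16\nu\jt\log\jt}=\infty,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Here $\ka=\bar B_\ka=1$. For $0<\xi<1$, let $\beta=(1+i)\sqrt\xi$ and
\[
\phi(y)=(1+\beta y-e^{-\beta y},\ 1+\beta y+e^{-\beta y}),\qquad
\Lambda(t,\xi)=\int_0^\infty\wh w\cdot\phi\,dy.
\]
Then $\phi_1(0)=\phi_2'(0)=0$ and $\phi''+i\xi J\phi=i\xi\phi$. So
\eqref{cons} gives
\[
\p_t\Lambda-i\xi\Lambda=\int_0^\infty\Bigl(-i\xi\,\wh{(u^2-b^2)}\,\phi_1
+\wh{(uv-bh)}\,\phi_1'+\wh{(vb-hu)}\,\phi_2'\Bigr)dy.
\]
We have $|\phi|\lesssim1+y$ and $|\phi'|\lesssim1$. Suppose that the bound in
(3) holds. Then, with constants independent of $\alpha$,
\[
\int_\R(1+|\xi|)\|e^{\Psi/2}\wh w\|_{L^2_y}\,d\xi\lesssim\alpha\jt^{-1}.
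\]
We use $(1+y)e^{-\Psi/4}\lesssim\jt^{1/2}$,
$\|e^{-\Psi/4}\|_{L^2_y}\lesssim\jt^{1/4}$ and
$|(\wh v,\wh h)|\le|\xi|\|\wh w\|_{L^1_y}$ to deduce that
\[
\|\Lambda(t)\|_{L^1(0,1)}\lesssim\alpha\jt^{-\frac14},\qquad
\|\p_t(e^{-i\xi t}\Lambda)\|_{L^1(0,1)}\lesssim\alpha^2\jt^{-\frac32}.
\]
Integration over $t\in\R_+$ yields $\|\Lambda(0)\|_{L^1(0,1)}\lesssim\alpha^2$.
On the other hand,
$\int a_0\phi_1\,dy=2\beta\int ya_0\,dy+O(|\beta|^2)$ is not zero for small
$\xi>0$. Hence $\|\Lambda(0)\|_{L^1(0,1)}=c\alpha$, with $c>0$ independent of
$\alpha$. This is a contradiction for small $\alpha$.
\end{proof}

\end{document}
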